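\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Spreading of a rotating viscous drop without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an isolated mass of viscous incompressible fluid in $\mathbb R^3$ without surface tension cannot keep a regular bounded shape if its angular momentum $L$ per unit mass is not zero. For data of any size, either the solution breaks down or the Korn constant of the fluid domain grows as a power of time. We also construct global solutions for every $L\ne0$: thin rings whose radius grows as $\sqrt t$ if $|L|<3\nu/2$ and linearly if $|L|>3\nu/2$, where $\nu$ is the viscosity.
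\end{abstract}

\section{The system, earlier results and the main questions}

An isolated mass of viscous incompressible fluid of unit density, moving by inertia, occupies an unknown bounded domain $\Omega(t)\subset\mathbb R^3$ and obeys the equations
\[
\partial_tu+(u\cdot\nabla)u=\Dv\sigma,\qquad \dv u=0\qquad\text{in }\Omega(t),\tag{1.1}
\]
\[
\sigma n=0\quad\text{on }\partial\Omega(t),\qquad \sigma=-pI+2\nu D.\tag{1.2}
\]
Here $u$ is the velocity, $p$ is the pressure, $n$ is the outer normal, and $D=D(u)$ is the symmetric part of the matrix $\nabla u=(\partial_ju_i)$. The boundary is carried by the flow. By a choice of the unit of time we take $\nu=1$. The initial data are
\[
\Omega(0)=\Omega_0,\qquad u|_{t=0}=u_0.\tag{1.3}
\]

Solonnikov \cite{So1} proved the local solvability of this problem in $W^{2,1}_q$, $q>3$. He also showed that the solution is global if $u_0$ is small and orthogonal in $L^2(\Omega_0)$ to all rigid motions. In that case the velocity decays exponentially and the drop stays close to its initial shape. Shibata \cite{Sh} extended both results to mixed norms, keeping the orthogonality condition. Large solutions may break down through a self-intersection of the boundary \cite{CC,CS}.

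Orthogonality to translations can always be achieved by a Galilean transformation. Orthogonality to rotations means that the angular momentum vanishes, and this is a real restriction. In the presence of surface tension a rotating drop can tend to an equilibrium figure \cite{So2}. For (1.1), (1.2) the results on rotation known to us concern special geometries in which the problem has one space variable, such as the plane ring of Bytev \cite{By} and Pukhnachov \cite{Pu}.

For an ideal fluid Sideris \cite{Si} proved that the diameter of the drop grows linearly, provided the pressure is positive. Rotation, however, produces negative pressure. In the plane this pressure can hold the drop together: a rigidly rotating disc solves (1.1), (1.2) for all time.

Two questions therefore arise. Can a three-dimensional drop with nonzero angular momentum keep a regular bounded shape, at least when the data are small? And does it admit global solutions at all?

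We show that the first answer is negative for all data, and that the second is positive for every value of the angular momentum. For the negative answer we play a conserved momentum against the finiteness of the total dissipation, a technique used for compressible flows in \cite{Ro}, and we employ tensor virial identities \cite{Ch}.

\section{Integral functionals, the class of solutions and the statement of the theorems}

\begin{definition}
A solution of (1.1)--(1.3) on $[0,T_*)$ belongs to the class $\mathfrak S$ if for every $T<T_*$:

(i) in Lagrangian variables, $u\in W^{2,1}_4(\Omega_0\times(0,T))$ and $p\in L^4(0,T;W^1_4(\Omega_0))$;

(ii) the flow map is an embedding of $\overline{\Omega}_0$ for all $t\le T$.
\end{definition}

The local theorem of \cite{So1,Sh} reads as follows. If $\partial\Omega_0$ is of class $W^{7/4}_4$, and $u_0\in W^{3/2}_4(\Omega_0)$ is solenoidal and has zero tangential stress on $\partial\Omega_0$, then there is a unique solution of the class $\mathfrak S$ on some time interval.

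We denote by $\av f$ the mean of $f$ over $\Omega(t)$, put $\|f\|^2=\av{|f|^2}$, and write a dot for the material derivative. Then $\av f'=\av{\dot f}$, and for every vector field $\phi\in H^1(\Omega(t))$
\[
\av{\dot u\cdot\phi}=\av{p\dv\phi}-2\av{D:\nabla\phi}.\tag{2.1}
\]
The momentum is conserved, so we may assume that $\av x=\av u=0$. Let
\[
E=\tfrac12\|u\|^2,\qquad L=\av{x\times u},\qquad d(t)=\operatorname{diam}\Omega(t).
\]
By (2.1) the angular momentum $L$ is constant, and
\[
E'=-2\|D\|^2,\qquad |L|^2\le 2Ed^2.\tag{2.2}
\]
The scaling $x\to\lambda x$, $t\to\lambda^2t$ preserves the equations and $L$. Thus the normalization $|\Omega_0|=1$ used in two of the theorems is no restriction.

We measure the shape of the drop by the Korn constant $K(t)$, the least number such that
\[
\min_{\varrho}\|w-\varrho\|\le K(t)\,\|D(w)\|\qquad\text{for all }w\in H^1(\Omega(t)),\tag{2.3}
\]
where $\varrho$ runs over the rigid motions. It is bounded on any family of domains of fixed volume with a common John constant \cite{DRS}, in particular on uniformly Lipschitz families of bounded diameter.

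\begin{theorem}
Let $|\Omega_0|=1$ and $E(0)\le\bar E$. For every solution of the class $\mathfrak S$ and every $T<T_*$
\[
|L|^4\,T\le C(\bar E)\,E(0)\,\sup_{t\le T}K(t)^{30}.
\]
Hence, if $L\neq0$, then either the solution breaks down in a finite time or $\sup_{t\le T}K(t)\ge cT^{1/30}$ for all $T$.
\end{theorem}

So the orthogonality condition of \cite{So1,Sh} is necessary for the drop to stay near its initial shape, however small the data are. The next theorem assumes that the flow remains smooth, but nothing about the shape.

\begin{theorem}
Let $|\Omega_0|=1$. Suppose that for a global solution the derivatives in $(t,x)$ of $u$ up to the second order, and of $p$ up to the first order, are continuous up to the boundary and bounded by $\Lambda$. Then
\[
\max_{t\le T}d(t)\ge c(\Lambda)\,|L|^{4/7}\,T^{1/28},\qquad T\ge1.
\]
\end{theorem}

We do not claim that the exponents above are optimal. The optimal one is obtained under the condition
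\[
\|u_3\|\le d(t)\,\|D\|\qquad\text{for almost all }t.\tag{2.4}
\]

\begin{remark}
Condition (2.4) holds if the motion is symmetric with respect to the plane $x_3=0$ and the surface does not overturn, that is, every vertical line meets $\Omega(t)$ in an interval or not at all. Indeed, $u_3$ vanishes at the middle of each such interval, and $\partial_3u_3=D_{33}$.
\end{remark}

\begin{theorem}
There is an absolute constant $c>0$ such that every global solution of the class $\mathfrak S$ with property (2.4) satisfies
\[
\limsup_{t\to\infty}\frac{d(t)}{\sqrt t}\ge c\min(1,|L|).
\]
\end{theorem}

Now let $(r,\theta,z)$ be cylindrical coordinates, and let $B\subset\mathbb R^2$ be a smooth bounded domain, symmetric under $\xi_2\to-\xi_2$. Consider a thin ring released in rigid rotation:
\[
\Omega_0=\{(r,z)\in(1,0)+\ep B\},\qquad u_0=\frac{\ell}{\av{r^2}}\,e_3\times x.\tag{2.5}
\]
Then $L=\ell e_3$. We call $R(t)=\av r$ the radius of the ring.

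\begin{theorem}
For every $\ell>0$ there is $\ep_0(\ell,B)>0$ such that for $\ep<\ep_0$ the problem with data (2.5) has a global solution of the class $\mathfrak S$. It satisfies (2.4), $d(t)/R(t)\to2$, and
\[
\lim_{t\to\infty}\frac{R(t)^2}{t}=3-\sqrt{9-4\ell^2}\quad\text{if }\ell<\tfrac32,
\qquad
\lim_{t\to\infty}\frac{R(t)}{t}\in(0,\infty)\quad\text{if }\ell>\tfrac32.
\]
\end{theorem}

Since $3-\sqrt{9-4\ell^2}\sim\frac23\ell^2$ as $\ell\to0$, both the power of $t$ and the dependence on small $|L|$ in Theorem 2.3 are sharp.

\begin{remark}
We do not prove that the diameter is unbounded for global solutions satisfying neither the assumption of Theorem 2.2 nor (2.4). Nor do we construct simply connected global solutions with $L\ne0$. These questions remain open.
\end{remark}

\section{Proof of the theorems}

We first derive an equation for the affine part of the velocity. Put
\[
M=\av{x\otimes x},\qquad A=\av{u\otimes x}M^{-1},\qquad v=u-Ax,
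\]
so that $\av{v\otimes x}=0$. Write $A=S+W$, where $S$ is symmetric and $Wx=\omega\times x$.

\begin{lemma}
For solutions of the class $\mathfrak S$
\[
M'=AM+MA^T,\qquad (A'+A^2)M=\av pI+\av{v\otimes v}-2\av D.\tag{3.1}
\]
\end{lemma}

\begin{proof}
The first equality follows from $\av{u\otimes x}=AM$. Taking $\phi=x_je_i$ in (2.1) we get
\[
(AM)'=\av{u\otimes u}+\av pI-2\av D.
\]
It remains to substitute $\av{u\otimes u}=AMA^T+\av{v\otimes v}$ and the expression for $M'$.
\end{proof}

In the next two lemmas $|\Omega_0|=1$, $K=\sup_{t\le T}K(t)$, and the constants depend only on $\bar E$.

\begin{lemma}
For $t\le T$ we have $K\ge c$ and
\[
\tr M\le3K^2,\quad |M^{-1}|\le CK^4,\quad |A|\le CK^2E(0)^{1/2},\quad |S|\le CK^3\|D\|,\tag{3.2}
\]
\[
A'+W^2=\av pM^{-1}+O(K^5\|D\|).\tag{3.3}
\]
\end{lemma}

\begin{proof}
The field $w=x$ is orthogonal to all rigid motions, so (2.3) gives $\tr M\le3K^2$. A linear map of determinant one makes $M$ scalar, and $\av{|x|^2}\ge c$ for any set of unit volume. Hence $\det M\ge c$, which yields $K\ge c$ and the bound for $M^{-1}$. The bound for $A$ follows from $\|Ax\|\le\|u\|$.

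The rigid motion nearest to $u$ has zero mean, so it equals $W_1x$ with $W_1$ skew. Then
\[
\|v\|^2+\|(A-W_1)x\|^2=\|u-W_1x\|^2\le K^2\|D\|^2 .
\]
This gives the bound for $|S|\le|A-W_1|$, and also $\|v\|^2\le\|v\|\|u\|\le CK\|D\|$. Since $|A^2-W^2|\le2|A||S|$, (3.3) follows from (3.1).
\end{proof}

The following lemma is where the dimension matters: a skew matrix of order three has a kernel, and this allows us to eliminate the pressure.

\begin{lemma}
We have $\displaystyle\int_0^T|\omega|^4\,dt\le CK^{22}E(0)$.
\end{lemma}

\begin{proof}
The skew part of (3.3) gives $|\omega'|\le CK^5\|D\|$. Let
\[
H=\frac{M^{-1}}{\tr M^{-1}},\qquad \Phi=(\omega\cdot H\omega)I-\omega\otimes\omega .
\]
By (3.2), $H\ge cK^{-6}I$. Since $(M^{-1})'=-M^{-1}A-A^TM^{-1}$, we have $|H'|\le C|A|$. Therefore
\[
|\Phi|\le C|\omega|^2,\qquad |\Phi'|\le C\big(K^7\|D\|+K^2|\omega|^2\big).
\]
By construction $\Phi:M^{-1}=0$. As $W\omega=0$ and $\tr W^2=-2|\omega|^2$, we also have $\Phi:W^2=-2|\omega|^2\,\omega\cdot H\omega$. Multiplying (3.3) by the symmetric matrix $\Phi$, we obtain
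\[
(\Phi:S)'\ge cK^{-6}|\omega|^4-CK^5|\omega|^2\|D\|-CK^{10}\|D\|^2
\ge \tfrac c2K^{-6}|\omega|^4-CK^{16}\|D\|^2 .
\]
We integrate, using (2.2) and $|\Phi:S|\le C|A|^3\le CK^6E(0)$.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
We have $|L|=|\av{x\times Ax}|\le CK^2(|\omega|+|S|)$ and $|S|^4\le|A|^2|S|^2\le CK^{10}\|D\|^2$. It remains to integrate $|L|^4$ over $(0,T)$ and apply Lemma 3.3 and (2.2).
\end{proof}

\begin{proof}[Proof of Theorem 2.2]
Here the constants depend on $\Lambda$. Note that $|x|\le d$ and $d\ge c$. Let $G=\nabla u$, and let $\adj G$ be the adjugate matrix. The Piola identity gives $\dv(\adj G\,b)=\tr(\adj G\,\nabla b)$ for any field $b$. Further, $\nabla\dot u=\dot G+G^2$ and $\tr G=0$, so that $\dv\dot u=\tr G^2=-2\tr\adj G$. Consequently
\[
\dv\big(\dot u+2\adj G\,x\big)=0,\qquad \dv\big(\adj G\,\dot u\big)=(\det G)^{\textstyle\cdot}.\tag{3.4}
\]
With $\zeta=\frac12\operatorname{curl}u$ we have
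\[
\adj G=\zeta\otimes\zeta+O(|D|),\qquad \det G=O(|D|),
\]
because these relations are exact for a skew matrix.

The gradients of the two fields in (3.4) are bounded by $Cd$ and $C$, respectively. Using them in (2.1), we get
\[
\|\dot u\|^2\le Cd\,\big(\|\zeta\cdot\dot u\|+\|D\|\big),\qquad
\|\zeta\cdot\dot u\|^2\le\av{p\det G}'+C\|D\| .
\]
Besides, $2E=\av{u\cdot x}'-\av{\dot u\cdot x}$.

Denote by a bar the average over $(0,T)$, and put $d_T=\max_{t\le T}d$. By (2.2), $\overline{\|D\|}\le CT^{-1/2}$. The last three relations now give, in turn,
\[
\overline{\|\zeta\cdot\dot u\|}\le CT^{-1/4},\qquad
\overline{\|\dot u\|}\le Cd_T^{1/2}T^{-1/8},\qquad
\overline{E}\le Cd_T^{3/2}T^{-1/8}.
\]
Thus $|L|^2\le Cd_T^{7/2}T^{-1/8}$ by (2.2).
\end{proof}

\begin{proof}[Proof of Theorem 2.3]
Let $\phi=(x_1,x_2,-2x_3)$ and $F=\av{u\cdot\phi}$. Since $\dv\phi=0$, (2.1) gives
\[
F'=2E-3\|u_3\|^2+6\av{D_{33}} .
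\]
We multiply this by $E$ and use (2.2), (2.4) and $6E\|D\|\le E^2+9\|D\|^2$:
\[
E^2\le EF'-\tfrac34d^2(E^2)'-\tfrac92E'.\tag{3.5}
\]
Suppose that $d^2\le\kappa t$ for $t\ge t_0$, with some $\kappa\le1/9$. Then $|F|\le3(tE)^{1/2}$. We multiply (3.5) by $t^2$ and integrate over $(t_0,T)$, $T\ge2t_0$. Below $C$ is absolute and $C_0$ does not depend on $T$. Put $X=\int_{t_0}^T(tE)^2dt$. Since $E$ does not increase, integration by parts gives
\[
-\tfrac34\int t^2d^2(E^2)'\le C_0+\tfrac14X,\qquad -\tfrac92\int t^2E'\le C_0+9\int tE,
\]
\[
\int t^2EF'\le C_0+3T^{5/2}E(T)^{3/2}+11\int(tE)^{3/2}\le C_0+C\int(tE)^{3/2}.
\]
By the Young inequality $X\le C_0+CT$. On the other hand $X\ge cT^3E(T)^2$, so $\limsup tE(t)\le C$. Now (2.2) yields $|L|^2\le C\kappa$, which proves the theorem.
\end{proof}

\subsection{The motion of a thin ring for large time}

We turn to Theorem 2.4. From now on the constants depend only on $\ell$ and $B$. By uniqueness, the maximal solution with data (2.5) is axisymmetric and symmetric with respect to the plane $z=0$. It does not meet the axis, because the flow map is injective.

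We label the particles of a meridian section by $\xi\in B$. Then $\av\cdot$ is the mean over $B$ with the weight $1+\ep\xi_1$. Define $Y(t,\xi)$ by
\[
(r,z)=(R,0)+aY,\qquad a=\ep\,(R(0)/R)^{1/2}.
\]
Thus $\av Y=0$, and $\nabla Y=I$ at $t=0$. We introduce a fast time $s$ and a slow time $\tau$, both starting from zero, and some abbreviations:
\[
ds=\frac{dt}{a^2},\quad d\tau=\frac{dt}{R^2},\quad \delta=\frac aR,\quad y=RR',\quad \beta=R^3R'',\quad h=\frac rR=1+\delta Y_1 .
\]
They satisfy
\[
d\tau=\delta^2ds,\qquad R_\tau=yR,\qquad \delta_\tau=-\tfrac32y\delta,\qquad y_\tau=y^2+\beta .\tag{3.6}
\]
The new unknowns are
\[
V=Y_s,\qquad \Pi=a^2p+\delta^2y,\qquad w=R^2u_\theta/r .
\]
The subscript $Y$ marks differentiation with respect to $Y$, and $n_Y$ is the normal to $\partial Y(B)$.

\begin{lemma}
We have $V=0$ and $y=0$ at $s=0$, and
\[
V_s-\Dv_Y(-\Pi I+2D_YV)=f,\qquad \dv_YV=g,\qquad(-\Pi I+2D_YV)n_Y=0,\tag{3.7}
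\]
\[
(h^2w)_s=h^{-1}\dv_Y(h^3\nabla_Yw),\qquad n_Y\cdot\nabla_Yw=0,\qquad \av{h^2w}=\ell,\tag{3.8}
\]
\[
\beta=\Big\langle hw^2-\frac{3y}h+\frac{\Pi+2g}{\delta^2h}\Big\rangle,\tag{3.9}
\]
where
\[
g=-\frac{h_s}h=\frac{\frac32\delta^3yY_1-\delta V_1}{h},
\]
\[
f=\delta^3\Big(hw^2-\beta-\frac{3y}h\Big)e_1-\delta^4\Big(\frac34y^2-\frac\beta2\Big)Y+\frac{2\delta}h(D_YV+gI)e_1 .
\]
\end{lemma}

\begin{proof}
The meridian velocity is $U=R'e_1+a'Y+V/a$. Hence
\[
\dot U=R''e_1+a''Y+V_s/a^3,\qquad a^3a''=\delta^4\big(\tfrac34y^2-\tfrac12\beta\big).
\]
Since $a^2u_r/r=\delta^2y-g$ and $2aa'=-\delta^2y$, the incompressibility condition becomes $\dv_YV=g$. The meridian block $\tilde\sigma$ of the stress and the hoop stress are given by
\[
a^2\tilde\sigma=-\Pi I+2D_YV,\qquad a^2\sigma_{\theta\theta}=-\Pi+3\delta^2y-2g .
\]
Substituting these into
\[
\dot U-\frac{u_\theta^2}re_1=\Dv_{(r,z)}\tilde\sigma+\frac{\tilde\sigma e_1-\sigma_{\theta\theta}e_1}{r}
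\]
and multiplying by $a^3$, we get (3.7). Equation (3.8) is the azimuthal component of (1.1), (1.2). Finally, (2.1) with $\phi=e_r$ gives $R''=\av{(u_\theta^2-\sigma_{\theta\theta})/r}$, which is (3.9).
\end{proof}

We write $\beta=\ell^2-3y+\eta$, so that
\[
y_\tau=y^2-3y+\ell^2+\eta .\tag{3.10}
\]
The coefficient $3$ is Trouton's extensional viscosity of a thread \cite{Tr}. We shall show that the remainder $\eta$ is small in $L^1(d\tau)$.

For this we need an estimate for the Stokes problem that is uniform in time. Let $\|\cdot\|_{-1}$ be the norm of $W^{-1}_4(B)$ used in \cite{Sh}. We need only its properties
\[
\|b\|_{-1}\le C\|b\|_{L^2},\qquad\|\nabla b\|_{-1}\le C\|b\|_{L^4}.\tag{3.11}
\]
For a spatial norm $Z$, we denote by $[\,\cdot\,]_Z$ the norm of $L^4(0,s_1;Z)$, and we put $[v]_*=[v]_{W^2_4}+[v_s]_{L^4}$. If $v(0)=0$, then $\sup_s\|v\|_{W^1_4}\le C[v]_*$ uniformly in $s_1$.

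\begin{lemma}
Let $[v]_*<\infty$ and
\[
v_s-\Dv(-\pi I+2D(v))=\tilde f,\quad \dv v=\tilde g=\dv q\ \text{ in }B,\qquad (-\pi I+2D(v))n=b\ \text{ on }\partial B,
\]
where $b$ is defined in $B$, and $v,\tilde g,q,b$ vanish at $s=0$. Put
\[
\mathcal F=[(\tilde f,q,q_s)]_{L^4}+[(\tilde g,b)]_{W^1_4}+[(\tilde g_s,b_s)]_{-1}.
\]
Let $\mathcal P$ be the orthogonal projection onto the rigid motions. Then
\[
[v]_*+[\pi]_{W^1_4}\le C\big(\mathcal F+[\mathcal Pv]_{L^2}\big),
\]
with $C$ independent of $s_1$.
\end{lemma}

\begin{proof}
For $s_1\le2$ the bound $[v]_*\le C\mathcal F$ is \cite[Theorem 3.2]{Sh}. The pressure is then controlled, since the equations determine its gradient and its boundary value. For general $s_1$ we apply this to $v$ multiplied by cut-off functions of $s$ on the intervals $(k-1,k+1)$, and sum the fourth powers. This gives
\[
[v]_*+[\pi]_{W^1_4}\le C\big(\mathcal F+[v]_{L^4}\big).\tag{3.12}
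\]
The energy identity and the Korn inequality in $B$ give
\[
\frac d{ds}\|v\|_{L^2}^2+c\|v\|_{L^2}^2\le C\big(\|\tilde f\|_{L^2}^2+\|b\|_{W^1_4}^2+\|\mathcal Pv\|_{L^2}^2+\|\pi\|_{L^2}\|\tilde g\|_{L^2}\big).
\]
Taking norms in $L^2(0,s_1)$, we get $[v]_{L^2}^2\le C\big(\mathcal F^2+[\mathcal Pv]_{L^2}^2+\mathcal F[\pi]_{L^2}\big)$. We insert this into (3.12), interpolating $L^4$ between $L^2$ and $W^2_4$.
\end{proof}

Put $\chi=\delta^{-7/4}$ and $N=[\chi V]_*+[\chi\Pi]_{W^1_4}$.

\begin{lemma}
Let $\ep$ be small, and suppose that on $[0,s_1]$
\[
N\le1,\qquad \|\nabla Y-I\|_{W^1_4}\le\ep^{1/2},\qquad \int|\eta|\,d\tau\le\ep^{1/2}.\tag{3.13}
\]
Then these three quantities are bounded by $C\ep^{3/4}$, $C\ep$ and $C\ep$, respectively.
\end{lemma}

\begin{proof}
\emph{The radius.} By (3.10), the function $\hat y=y-\int_0^\tau\eta$ satisfies $\hat y_\tau\ge\ell^2-3\hat y-3\ep^{1/2}$. Hence
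\[
y\ge\big(\tfrac13\ell^2-\ep^{1/2}\big)(1-e^{-3\tau})-\ep^{1/2},\qquad R\ge ce^{c\tau}.\tag{3.14}
\]
Let $m=1+|y|$. Since $|R'|\le(2E(0))^{1/2}$, we have $m\le CR$. Also $m\le3+y$ and $y\,d\tau=dR/R$, so that $\int R^{-\alpha}m\,d\tau\le C_\alpha$ for every $\alpha>0$. As $\delta\le C\ep R^{-3/2}$, it follows that
\[
\delta m\le C\ep,\qquad \int\delta m\,d\tau\le C\ep,\qquad \int\delta^3m^4d\tau\le C\ep^3,\qquad \int\delta^{1/3}d\tau\le C\ep^{1/3}.\tag{3.15}
\]
In particular $h=1+O(\delta)$ and $|\chi_s|\le C\ep^2\chi$.

\emph{The swirl.} We have $\|V\|_{W^1_4}\le C\delta^{7/4}$ and
\[
\|g\|_{W^1_4}\le C\big(\delta^3m+\delta\|V\|_{W^1_4}\big).\tag{3.16}
\]
Thus $\|g\|_{L^\infty}\le C$ and $\int\|g\|_{L^\infty}ds\le C$. Equation (3.8) can be written as $w_s=h^{-3}\dv_Y(h^3\nabla_Yw)+2gw$, so $|w|\le C$ by the maximum principle. The function
\[
Z=\av{h^2w^2}-\frac{\ell^2}{\av{h^2}}=\min_{k\in\mathbb R}\av{h^2(w-k)^2}
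\]
vanishes at $s=0$. By (3.8) and the Poincar\'e inequality,
\[
Z_s\le-2\av{h^2|\nabla_Yw|^2}+C\|g\|_{L^\infty}\le-cZ+C\|g\|_{L^\infty}.
\]
Therefore $\int Z\,ds\le C$. Since $\av{hw^2}=\ell^2+Z+O(\delta)$, we obtain
\[
\int|\av{hw^2}-\ell^2|\,d\tau\le C\ep.\tag{3.17}
\]

\emph{The meridian flow.} By (3.9) and (3.16),
\[
\delta^2|\beta|\le C\big(\delta^2m+\|\Pi\|_{L^4}+\delta\|V\|_{W^1_4}\big).
\]
With (3.6) and $\delta m\le C$, the formulas for $f$ and $g$ then give
\[
\|f\|_{L^4}+\|g_s\|_{L^4}\le C\delta^3m+C\delta\big(\|V\|_{W^1_4}+\|V_s\|_{L^4}+\|\Pi\|_{L^4}\big).
\]
The fourth power of the norm of $\chi\delta^3m$ in $L^4(ds)$ is the second integral in (3.15). Hence
\[
[\chi f]_{L^4}+[\chi g]_{W^1_4}+[(\chi g)_s]_{L^4}\le C\ep^{3/4}+C\ep N.\tag{3.18}
\]
The pair $v=\chi V$, $\pi=\chi\Pi$ solves the problem of Lemma 3.5 with the following data. First,
\[
|\tilde f-\chi f|\le C\big(\ep^2|v|+|\nabla Y-I|(|\nabla^2v|+|\nabla\pi|)+|\nabla^2Y||\nabla v|\big).
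\]
Next, with $J=\det\nabla Y$, the Piola identity gives
\[
\tilde g=\tr\big((I-\adj\nabla Y)\nabla v\big)+J\chi g,\qquad q=(I-\adj\nabla Y)v+\nabla\Delta^{-1}(J\chi g),
\]
where $\Delta$ is the Dirichlet Laplacian in $B$ and $J_s=Jg$. Finally, on the boundary $\pi=2n_Y\cdot(D_Yv)n_Y$. Eliminating $\pi$ from the difference of the two tractions, we get $b=\mathcal K(\xi,\nabla Y)\nabla v$, where $\mathcal K$ is smooth, extended into $B$, and $\mathcal K(\xi,I)=0$. The functions $\tilde g,q,b$ vanish at $s=0$.

The space $W^1_4(B)$ is an algebra embedded in $L^\infty$, and $(\nabla Y)_s=\nabla V$. So
\[
\|\mathcal K\|_{W^1_4}+\|\mathcal K_s\|_{L^4}\le C\ep^{1/2},
\]
and the same holds for $I-\adj\nabla Y$. The derivative $b_s$ has the form $\nabla(\mathcal Kv_s)-(\nabla\mathcal K)v_s+\mathcal K_s\nabla v$, so it is estimated by means of (3.11). The first term of $\tilde g$ is treated in the same way. Together with (3.18) this gives $\mathcal F\le C\ep^{3/4}+C\ep^{1/2}N$.

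By symmetry $v$ is orthogonal to $e_2$ and to the rotation $(-\xi_2,\xi_1)$. Also $\av v=0$ gives $\int_Bv_1=-\ep\int_B\xi_1v_1$. Thus $[\mathcal Pv]_{L^2}\le C\ep N$, and Lemma 3.5 yields $N\le C\ep^{3/4}$.

\emph{Conclusion.} By the H\"older inequality and (3.15),
\[
\int\big(\|V\|_{W^2_4}+\|\Pi\|_{L^4}\big)ds\le CN\Big(\int\delta^{1/3}d\tau\Big)^{3/4}\le C\ep .\tag{3.19}
\]
This gives the bound for $\nabla Y-I$. By (3.9) and (3.16),
\[
|\eta|\le|\av{hw^2}-\ell^2|+C\delta m+C\delta^{-2}\big(\|\Pi\|_{L^4}+\|V\|_{W^1_4}\big).
\]
So $\int|\eta|\,d\tau\le C\ep$ by (3.15), (3.17) and (3.19).
\end{proof}

\begin{proof}[Proof of Theorem 2.4]
The quantities in (3.13) depend continuously on $s_1$ and vanish at $s_1=0$. By Lemma 3.6, (3.13) holds on the whole interval of existence $[0,T_*)$.

Suppose that $T_*<\infty$. Then $R$ is bounded above and below, so $s$ ranges over a finite interval, on which $[V]_*$ and $\|\beta\|_{L^4(ds)}$ are finite. Equation (3.8) is a perturbation of the Neumann problem for the heat equation in $B$, with the same small coefficients as in Lemma 3.6. Since $w$ is bounded and $w(0)$ is constant, maximal regularity for that problem gives $[w]_*<\infty$.

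Thus the Lagrangian velocity belongs to $W^{2,1}_4(\Omega_0\times(0,T_*))$. The map $Y$ is $C^1$-close to a translation and $h$ is close to $1$, so the flow map at $t=T_*$ is an embedding. The domain $\Omega(T_*)$ and the trace $u(T_*)$ therefore satisfy the assumptions of the local theorem, and the solution can be continued. Hence $T_*=\infty$.

After division by $a$ the meridian sections are uniformly Lipschitz. By symmetry, the rigid motion nearest to $U$ in a section is a horizontal translation. The plane Korn inequality then gives $\|u_3\|\le Ca\|D\|$, which implies (2.4).

Let $\ell<3/2$, and let $\bar y$ solve (3.10) with $\eta=0$ and $\bar y(0)=0$. It increases to $y_*=\frac12(3-\sqrt{9-4\ell^2})<\frac32$, and
\[
(y-\bar y)_\tau=(y+\bar y-3)(y-\bar y)+\eta .
\]
As long as $|y-\bar y|\le\frac32-y_*$, the coefficient here does not exceed $y_*-\frac32<0$. Since $\int|\eta|\,d\tau\le C\ep$, that inequality persists. So $y$ is bounded, $R^2\le C(1+t)$, and $\tau\to\infty$ as $t\to\infty$. It follows that $y-\bar y\to0$, that is, $(R^2)'\to2y_*$.

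Let $\ell>3/2$. Then $\hat y_\tau\ge c(1+\hat y^2)$, so $\tau$ remains bounded:
\[
\int_0^\infty R^{-2}dt<\infty.\tag{3.20}
\]
By (3.14) we have $R(t_1)\ge cR(t)$ for $t_1\ge t$, and hence $R\to\infty$. Further,
\[
\Big(R'-\frac3R\Big)'=\frac{\ell^2+\eta}{R^3},
\]
and the right-hand side is integrable. Thus $R'$ has a limit, which is non-negative. If the limit were zero, integration from $t$ to $\infty$ would give
\[
|y|\le3+C\int(\ell^2+|\eta|)\,d\tau\le C .
\]
Then $R^2\le C(1+t)$, in contradiction with (3.20).

Finally, for every $\ell>0$ we have $R\to\infty$: a bounded $R$ would make $\tau$ unbounded, contrary to (3.14), and $y\ge-\ep^{1/2}$ with $y>0$ for large $\tau$. So $\delta\to0$ and $d/R\to2$.
\end{proof}

\end{document}
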